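\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\title[Staggered grid schemes for curved interfaces]{Staggered grid schemes of arbitrary order\\ for waves across curved interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\dist{\operatorname{dist}}
\def\dd{\mathrm{d}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\cZ{\mathcal{Z}}
\def\cP{\mathcal{P}}
\def\sS{\mathsf{S}}
\def\tS{\widetilde{\mathsf{S}}}
\def\sx{\mathsf{x}}
\def\sy{\mathsf{y}}
\def\hL{\widehat L}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study staggered finite difference schemes for Maxwell's equations and for acoustics in three dimensions. The coefficients are piecewise constant and jump across a smooth surface that cuts the grid arbitrarily. Such an interface generally reduces the standard scheme of order $2m$ to first order. We prove that, for every $m$, the full order can be recovered by changing only the material matrices, and only within a fixed number of cells from the interface. The new matrices are sparse, symmetric, and positive definite. The scheme remains explicit, conserves an energy and the discrete constraints, and is stable at any prescribed Courant number below the standard limit. Eigenfrequencies converge with order $2m$ and without spurious modes, and the fields converge with the same spatial order away from the interface. The construction builds on an idea of Egger and Radu, by which a quadrature rule has to be accurate only on the kernel of a differential constraint.
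\end{abstract}

\maketitle

\begin{quote}
\noindent
{\small {\bf AMS-classification (2020):} 65M06, 65M12, 65N25, 78M20}
\end{quote}

\section{Introduction}\label{sec:intro}

Electromagnetic waves in a lossless medium without charges are governed by
\begin{alignat}{3}
\partial_t D &= \curl H, \qquad & D&=\varepsilon E, \qquad & \div D&=0, \label{eq:max1}\\
\partial_t B &= -\curl E, & B&=\mu H, & \div B&=0. \label{eq:max2}
\end{alignat}
We are interested in composite media, where the permittivity $\varepsilon$ and the permeability $\mu$ jump across a curved surface $\Gamma$. The equations of acoustics with discontinuous density and compressibility have the same structure and will be treated simultaneously.

In photonics and seismic modelling, such problems are commonly solved on a uniform staggered grid that does not follow $\Gamma$. The scheme of Yee \cite{Yee} and its higher order variants \cite{Fang,Levander} can be written as
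\begin{align}
D_h^{n+1} &= D_h^n+\tau\,\dd_h^*\,\Xi_\mu B_h^{n+1/2}, \label{eq:lf1}\\
B_h^{n+3/2} &= B_h^{n+1/2}-\tau\,\dd_h\,\Xi_\varepsilon D_h^{n+1}. \label{eq:lf2}
\end{align}
Here $\dd_h$ is the curl formed with centred differences of order $2m$ and mesh size $h$, and $\dd_h^*$ is its transpose. The \emph{material matrices} $\Xi_\varepsilon$ and $\Xi_\mu$ represent $\varepsilon^{-1}$ and $\mu^{-1}$. If they are sparse, the scheme is explicit. If they are symmetric and positive definite, it conserves an energy and is stable for all times under a condition on the time step $\tau$.

The weak point of these methods is the interface. It generally produces an error of first order, however large $m$ is; see \cite{Brown,SymesVdovina}. The usual remedy is to replace the coefficients near $\Gamma$ by effective tensors \cite{Farjadpour,Oskooi}. For $m=1$, Bauer, Werner, and Cary \cite{BWC} found a material matrix for which they observed second order convergence, but it is not symmetric and is unstable in the time domain. In the tests of \cite{WBC}, the symmetric choices were all ultimately of first order.

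Stable schemes of higher order can be obtained by summation by parts \cite{KreissScherer} when the grid is fitted to $\Gamma$. For unfitted interfaces, the jump conditions have been built into the difference stencils \cite{ZhangLeVeque,LombardPiraux,ZhaoWei,LawNave}. This gives high accuracy in computations, but the symmetry is lost and stability is assessed by experiments. Unfitted finite element methods of high order, see e.g.\ \cite{ChenEtAl,StickoKreiss}, have a variational structure, but they replace the difference scheme in the whole domain. To our knowledge, it has been open whether a staggered scheme of order $2m\ge4$ can be corrected locally at a curved interface so that it is stable and keeps its order.

\bigskip

In this paper, we show that this is possible for every $m$, without changing the unknowns or the operator $\dd_h$. We construct sparse, symmetric, positive definite material matrices that differ from the standard ones only within a distance $O(h)$ of $\Gamma$. For these matrices, the eigenfrequencies, counted with multiplicity, satisfy
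\begin{align}\label{eq:rate1}
|\omega_{j,h}-\omega_j|\le C_j h^{2m}.
\end{align}
For piecewise smooth solutions $U=(D,B)$ and suitable initial values, the numerical solution $u^n$ satisfies
\begin{align}\label{eq:rate2}
\|\dist(\cdot,\Gamma)^q\,(u^n-I_hU^n)\|_h\le C(1+n\tau)(h^{2m}+\tau^2),
\end{align}
where $I_h$ takes point values, $\|\cdot\|_h$ is the discrete $L^2$-norm, and $q$ depends only on $m$. A post-processing step gives order $2m-\delta$ up to the interface, for any $\delta>0$. The time step may be any prescribed fraction $\vartheta<1$ of the usual Courant limit.

Our starting point is the work of Egger and Radu \cite{EggerRadu} on mass lumping for Darcy flow. Their quadrature rule is too inaccurate for their velocity space as a whole. It is, however, accurate on a subspace that contains the divergence free functions, and a commuting interpolation places the discrete error in that subspace. We apply this principle to the sum over the grid points, which is a poor quadrature rule for discontinuous fields. When one factor satisfies the divergence constraint, the quadrature error can be written as a local bilinear form in two divergence free fields. This form is captured, up to order $2m$, by a bounded number of moments per interface cell. We store these moments in oscillatory grid functions near $\Gamma$, which are not needed to represent smooth fields. The grid sum thereby becomes accurate to order $2m$ on the constrained fields, and symmetric material matrices can then be written down.

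Returning to the standard matrices within a few cells costs a local truncation error of size $h^m$. We show that it does not affect \eqref{eq:rate1} and \eqref{eq:rate2}. Here we use the second half of the principle: the error satisfies the discrete constraints, and under these constraints the staggered operator is elliptic. A related doubling of the order is known for functionals computed with summation by parts operators \cite{HickenZingg}.

\bigskip

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:disc} describes the discretization. Sections~\ref{sec:low} and~\ref{sec:improved} contain the error analysis under three abstract assumptions. In Section~\ref{sec:matrices}, we construct matrices that satisfy these assumptions and state the main result, Theorem~\ref{thm:main}. Its limitations are discussed in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

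\subsection{Problem data}

We work on the torus $\Omega=\RR^3/\ZZ^3$. It is divided into two open sets $\Omega_\pm$ by their common boundary $\Gamma$, a compact $C^\infty$ surface. The unit normal $\nu$ points into $\Omega_+$, and $\pi$ is the closest point projection onto $\Gamma$, which is smooth near $\Gamma$. On each connected component $\Omega_j$ of $\Omega\setminus\Gamma$, the coefficients $\varepsilon,\mu$ are constant symmetric positive definite matrices $\varepsilon_j,\mu_j$.

Differential forms allow us to treat both applications at once. We write $w=\sum_Iw_I\,\dd x_I$ with $I\subset\{1,2,3\}$, denote the $L^2$ scalar product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$, and let $\dd^*$ be the adjoint of the exterior derivative $\dd$. Fix $k\in\{0,1\}$. For $k$-forms $D,E$ and $(k+1)$-forms $B,H$, we consider
\begin{align}\label{eq:sys}
\partial_tU=LU, \qquad U=(D,B), \qquad L=Ja,
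\end{align}
where $a(D,B)=(\varepsilon^{-1}D,\mu^{-1}B)$ and $J(E,H)=(\dd^*H,-\dd E)$. For $k=1$, these are the evolution equations in \eqref{eq:max1}--\eqref{eq:max2}. For $k=0$, they describe acoustics with pressure $E$, velocity $H$, compressibility $\varepsilon$, and density $\mu$. All operators below are real, but we allow complex fields.

\subsection{Function spaces and regularity}

The constraints define the space
\begin{align*}
\cK=\{(D,B)\in L^2:\ \dd^*D=0,\ \dd B=0\}.
\end{align*}
The range $\cZ$ of the skew-adjoint operator $J$ consists of the fields in $\cK$ with zero mean. The operator $L$ is skew-adjoint for the scalar product $(a\,\cdot,\cdot)$ and has the closed range $\cZ$. Thus every solution of \eqref{eq:sys} is the sum of a stationary field and a solution in $\cZ$, and the restriction of $L$ to $\cZ$ has a bounded inverse $G$. We set
\begin{align*}
\cK^j=\cK\cap\operatorname{dom}(L^j), \qquad |U|_j=\sum_{i\le j}\|L^iU\|, \qquad \cK^\infty=\bigcap_j\cK^j.
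\end{align*}
Solutions of \eqref{eq:sys} satisfy $|U(t)|_j\le C|U(0)|_j$ for all $t$. Every smooth field in $\cK$ that vanishes near $\Gamma$ belongs to $\cK^\infty$.

\begin{lemma}\label{lem:reg}
For $U\in\cK^j$, one has $\|U\|_{H^j(\Omega\setminus\Gamma)}\le C_j|U|_j$. In particular, $G$ is compact and $\|U\|_{W^{2m,\infty}(\Omega\setminus\Gamma)}\le C|U|_{2m+2}$.
\end{lemma}
\begin{proof}
We use the regularity theorem of Weber \cite{Weber}, which is local and therefore applies on the torus. Let $b$ be a piecewise smooth, symmetric, uniformly positive definite tensor and let $v\in L^2(\Omega)^3$. If the distributions $\curl v$ and $\div(bv)$ belong to $L^2(\Omega)\cap H^i(\Omega\setminus\Gamma)$, then
\begin{align*}
\|v\|_{H^{i+1}(\Omega\setminus\Gamma)}\le C\big(\|v\|+\|\curl v\|_{H^i(\Omega\setminus\Gamma)}+\|\div(bv)\|_{H^i(\Omega\setminus\Gamma)}\big).
\end{align*}
The claim follows by induction on $j$. For $k=1$, take $v=E$ and $v=H$. For $k=0$, take $v=B$ and note that $-\nabla E$ is a component of $LU$.
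\end{proof}

The spectrum of $L$ on $\cZ$ therefore consists of eigenvalues $\pm\mathrm i\omega_j$ with $0<\omega_1\le\omega_2\le\dots$, which we repeat according to multiplicity.

\section{Staggered grid discretization}\label{sec:disc}

Let $m\ge1$ be fixed, and let $h$ be sufficiently small with $1/h\in\mathbb N$. Constants, including those hidden in the symbol $\lesssim$, are independent of $h$ and $\tau$. No condition is imposed on the way in which $\Gamma$ cuts the grid.

\subsection{Grid and difference operators}

The component $u_I$ of a discrete form is a periodic function on the lattice $h(\ZZ^3+\frac12\sum_{i\in I}e_i)$. We denote the space of discrete $j$-forms by $X_h^j$ and set $X_h=X_h^k\times X_h^{k+1}$. The scalar product $(u,v)_h=h^3\sum u\bar v$ is summed over all components and points, and $\|\cdot\|_h$ is its norm. The operator $I_h$ takes point values, using either one-sided limit on $\Gamma$.

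Write $\arcsin y=\sum_{j\ge0}c_jy^{2j+1}$, so that $c_0=1$ and $c_j>0$. The standard staggered difference of order $2m$ in one variable is
\begin{align*}
\partial_h=\delta_h\sum_{j<m}c_j\big(-\tfrac{h^2}4\delta_h^2\big)^j, \qquad \delta_hf(x)=\frac{f(x+h/2)-f(x-h/2)}h .
\end{align*}
We have $\partial_hf=\kappa*f'$ with an even, piecewise constant kernel $\kappa$ of height $O(1/h)$ and width $O(h)$. Its Fourier transform at the frequency $t/h$ is
\begin{align*}
\hat\kappa(t)=\frac2t\sum_{j<m}c_j\sin^{2j+1}(t/2).
\end{align*}
From this formula, one reads off that
\begin{align}\label{eq:kappa}
\hat\kappa(t)=1+O(t^{2m}), \qquad \tfrac2\pi\le\hat\kappa\le1\ \text{ on }[-\pi,\pi], \qquad \hat\kappa=0\ \text{ on }2\pi\ZZ\setminus\{0\}.
\end{align}
Replacing each derivative by $\partial_h$ turns $\dd,\dd^*,J$ into operators $\dd_h,\dd_h^*,J_h$. The first two are adjoint to each other, $\dd_h\dd_h=0$, and $J_h$ is skew-adjoint. We denote the range of $J_h$ by $\cZ_h$. On a Fourier mode with frequency $\xi\in2\pi\ZZ^3\cap(-\pi/h,\pi/h]^3$, the nonzero singular values of $\dd_h$ and $J_h$ equal the length of the vector $(\hat\kappa(h\xi_i)\xi_i)_i$. Hence they lie in the interval
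\begin{align}\label{eq:sing}
\Big[\,4,\ \frac{2\sqrt3}h\sum_{j<m}c_j\Big].
\end{align}

\subsection{Local operators}

A \emph{layer} is a set $\Gamma_r=\{x:\dist(x,\Gamma)\le rh\}$ with $r$ independent of $h$. An operator between $L^2$ spaces or spaces of grid functions is called \emph{local} if its norm is bounded uniformly in $h$ and if it enlarges supports by at most $Ch$. Sums, products, and adjoints of local operators are local. Statements about their action on polynomials are understood locally.

\begin{lemma}\label{lem:bh}
Let $Q$ be a local operator on $L^2$ that annihilates polynomials of degree less than $2m$ outside a layer. Then:
\begin{itemize}
\item[(a)] the norm of $Qw$ is bounded by $Ch^{1/2}\|w\|_{H^1(\Omega\setminus\Gamma)}$;
\item[(b)] outside a larger layer, the root mean square of $Qw$ over any cube of side $h$ is bounded by $Ch^{2m}\|w\|_{W^{2m,\infty}(\Omega\setminus\Gamma)}$.
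\end{itemize}
\end{lemma}
\begin{proof}
On a cube outside a sufficiently large layer, $Qw$ depends only on the values of $w$ in a ball of radius $Ch$ that does not meet $\Gamma$. Subtracting a Taylor polynomial gives (b). Subtracting the mean value and summing over the cubes bounds the part of $Qw$ outside the layer by $Ch\|w\|_{H^1(\Omega\setminus\Gamma)}$. For the remaining part, we use $\|w\|_{L^2(\Gamma_r)}\lesssim h^{1/2}\|w\|_{H^1(\Omega\setminus\Gamma)}$, which follows from the trace theorem on the surfaces parallel to $\Gamma$.
\end{proof}

For grid functions, (b) is a pointwise bound.

\subsection{Material matrices}

In a homogeneous medium with diagonal coefficients, the standard scheme multiplies pointwise by $a$. A full $3\times3$ block $b$ of $a$ is represented by
\begin{align*}
u\mapsto\Big(b_{ii}u_i+\sum_{l\ne i}b_{il}M_iM_lu_l\Big)_{i},
\end{align*}
where $M_i$ is centred midpoint interpolation of order $2m$ in the variable $x_i$. The symbol of $M_i$ is $\cos(t/2)$ times a partial sum of the binomial series of $(1-\sin^2(t/2))^{-1/2}$, so it has modulus at most one. With $M=\operatorname{diag}(M_i)$, the block has the symbol $MbM+\operatorname{diag}(b_{ii})(I-M^2)$, and its spectrum lies between the extreme eigenvalues of $b$.

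We denote the resulting translation invariant matrix for the medium $\Omega_j$ by $\Xi_j^0$. It is symmetric and maps $I_hU$ to $I_h(aU)$ for polynomials $U$ of degree less than $2m$. Our first assumption is that
\begin{itemize}
\item[(A1)] $\Xi=\operatorname{diag}(\Xi_\varepsilon,\Xi_\mu)$ is local, symmetric, and uniformly positive definite. Outside a layer, its rows in $\Omega_j$ are those of $\Xi_j^0$.
\end{itemize}
We write $\langle u,v\rangle=(\Xi u,v)_h$ and $\|u\|_\Xi^2=\langle u,u\rangle$. The operator $L_h=J_h\Xi$ is skew-adjoint for this scalar product.

\subsection{Interpolation operators}

To compare continuous and discrete fields, we assume that
\begin{itemize}
\item[(A2)] there are local operators $R_h,S_h:L^2\to X_h$ that agree with $I_h$ on polynomials of degree less than $2m$ outside a layer and satisfy
\begin{align}\label{eq:commute}
J_hS_hV=R_hJV\qquad\text{for all }V\in\operatorname{dom}(J).
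\end{align}
\end{itemize}
It follows that $R_h\cZ\subset\cZ_h$. Moreover, the proof of Lemma~\ref{lem:bh}(b) shows that
\begin{align}\label{eq:point}
|R_hU-I_hU|\lesssim h^{2m}|U|_{2m+2}\qquad\text{outside a layer}.
\end{align}

A simple example, which ignores the interface, will be needed several times. Let $A_i$ be convolution with $\kappa$ in the variable $x_i$ and let $A=(A_1A_2A_3)^{2m}$. For forms of any degree, set
\begin{align}\label{eq:samplers}
(\sS w)_I=I_h\Big(A\prod_{i\in I}A_i\,w_I\Big), \qquad (\sS'w)_I=I_h\Big(A\prod_{i\notin I}A_i\,w_I\Big).
\end{align}
These operators are local. Since the difference in the direction $x_i$ equals $A_i\partial_i$, we have $\dd_h\sS=\sS\dd$ and $\dd_h^*\sS'=\sS'\dd^*$. For polynomials $w$ of degree less than $2m$,
\begin{align}\label{eq:repro}
\sS w=\sS'w=I_hw, \qquad \sS^*I_hw=(\sS')^*I_hw=w .
\end{align}
The first identities follow from $\hat\kappa=1+O(t^{2m})$. The others follow by Poisson summation as in \cite{StrangFix}, because $\hat\kappa^{2m}$ has zeros of order at least $2m$ on $2\pi\ZZ\setminus\{0\}$. Thus (A2) holds for
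\begin{align*}
R_0(D,B)=(\sS'D,\sS B), \qquad S_0(E,H)=(\sS E,\sS'H).
\end{align*}

\subsection{Discrete problem}

Given $u_0=(D_h^0,B_h^0)$, we start \eqref{eq:lf1}--\eqref{eq:lf2} with the half step $B_h^{1/2}=B_h^0-\frac\tau2\dd_h\Xi_\varepsilon D_h^0$ and write $u^n=(D_h^n,B_h^{n+1/2})$. Let $\lambda_h$ be the spectral radius of $L_h$. We impose the condition
\begin{align}\label{eq:cfl}
\tau\lambda_h\le2\vartheta' \qquad\text{with a fixed }\vartheta'<1 .
\end{align}

\begin{lemma}\label{lem:energy}
Let (A1) and \eqref{eq:cfl} hold. Then $\dd_h^*D_h^n$, $\dd_hB_h^{n+1/2}$, and
\begin{align*}
\mathcal E^n=\|u^n\|_\Xi^2+\tau\operatorname{Re}\,(\dd_h\Xi_\varepsilon D_h^n,\Xi_\mu B_h^{n+1/2})_h
\end{align*}
do not depend on $n$, and $(1-\vartheta')\|u^n\|_\Xi^2\le\mathcal E^n\le(1+\vartheta')\|u^n\|_\Xi^2$.
\end{lemma}
\begin{proof}
The constraints are preserved because $\dd_h\dd_h=0$. Testing \eqref{eq:lf1} with $\Xi_\varepsilon(D_h^{n+1}+D_h^n)$ and \eqref{eq:lf2} with $\Xi_\mu(B_h^{n+3/2}+B_h^{n+1/2})$ and adding gives $\mathcal E^{n+1}=\mathcal E^n$. Since $\lambda_h$ is the norm of $L_h$ with respect to $\|\cdot\|_\Xi$, the second term of $\mathcal E^n$ has modulus at most $\frac12\tau\lambda_h\|u^n\|_\Xi^2$.
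\end{proof}

The next lemma is the reason why residuals only have to be tested with functions that satisfy the discrete constraints.

\begin{lemma}\label{lem:Gh}
Let (A1) hold. Then $L_h:\cZ_h\to\cZ_h$ has a uniformly bounded inverse $G_h$, which is skew-adjoint for $\langle\cdot,\cdot\rangle$. For every $y\in X_h$,
\begin{align}\label{eq:Gh}
\langle G_hJ_hy,v\rangle=(y,v)_h\qquad\text{for all }v\in\cZ_h .
\end{align}
\end{lemma}
\begin{proof}
Define $\rho\in\cZ_h$ by $\langle\rho,v\rangle=(y,v)_h$ for all $v\in\cZ_h$. Then $\|\rho\|_h\lesssim\|y\|_h$. Since $\Xi\rho-y$ is orthogonal to the range of $J_h$, we get $L_h\rho=J_hy$. Thus $L_h$ maps $\cZ_h$ onto itself, and \eqref{eq:Gh} holds. By \eqref{eq:sing}, every $z\in\cZ_h$ equals $J_hy$ for some $y$ with $\|y\|_h\le\|z\|_h$, which gives the uniform bound.
\end{proof}

\section{Low order estimates}\label{sec:low}

The results of this section require no accuracy at the interface.

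\subsection{Consistency error}

We introduce the residual of the material law and the associated corrector,
\begin{align*}
\sigma(U)=\Xi R_hU-S_haU, \qquad \rho(U)=G_hJ_h\sigma(U)\in\cZ_h .
\end{align*}
For $U\in\cK^1$ and $F\in\cZ$, the commuting property \eqref{eq:commute} gives
\begin{align}\label{eq:ident}
L_hR_hU=R_hLU+L_h\rho(U), \qquad G_hR_hF=R_hGF-\rho(GF).
\end{align}

\begin{lemma}\label{lem:low}
Let (A1)--(A2) hold. Then
\begin{align}\label{eq:low1}
\|G_hR_hF-R_hGF\|_h\lesssim h^{1/2}\|F\|\qquad\text{for all }F\in\cZ .
\end{align}
Moreover, there is a uniformly bounded operator $\Lambda:\cZ_h\to\cZ$ such that $R_0\Lambda=I$, $\Lambda R_0\to I$ strongly on $\cZ$, and
\begin{align}\label{eq:low2}
\|G_hz-R_hG\Lambda z\|_h\lesssim h^{1/2}\|z\|_h\qquad\text{for all }z\in\cZ_h .
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:bh}(a) applies to $\sigma$. With \eqref{eq:Gh} and Lemma~\ref{lem:reg}, it gives $\|\rho(U)\|_h\lesssim h^{1/2}|U|_1$, and \eqref{eq:low1} follows from \eqref{eq:ident}.

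By \eqref{eq:kappa}, both $R_0$ and $S_0$ map the trigonometric polynomials with frequencies in $(-\pi/h,\pi/h]^3$ bijectively onto $X_h$, with uniformly bounded inverses. Let $\Lambda$ be this inverse of $R_0$. If $z=J_hy$ and $y=S_0V$ with such a polynomial $V$, then $z=R_0JV$ and hence $\Lambda z=JV\in\cZ$. Any fixed trigonometric polynomial is reproduced by $\Lambda R_0$ for small $h$, which proves the strong convergence. Finally, \eqref{eq:low1} for the pair $R_0,S_0$ and $F=\Lambda z$ gives \eqref{eq:low2} with $R_0$ in place of $R_h$, and Lemma~\ref{lem:bh}(a) applies to $R_h-R_0$.
\end{proof}

\subsection{Convergence of the spectrum}

Let $\pm\mathrm i\omega_{j,h}$, with $0<\omega_{1,h}\le\omega_{2,h}\le\dots$, be the eigenvalues of $L_h$ on $\cZ_h$. These are all the nonzero eigenvalues of $L_h$.

\begin{theorem}\label{thm:spec}
Let (A1) hold. Then $\omega_{j,h}\to\omega_j$ as $h\to0$, for every $j$.
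\end{theorem}
\begin{proof}
Since $R_0\Lambda=I$, the operator $\Lambda G_hR_0$ on $\cZ$ has the same nonzero eigenvalues as $G_h$, with the same algebraic multiplicities. We write
\begin{align*}
\Lambda G_hR_0-G=\Lambda(G_hR_0-R_0G)+(\Lambda R_0-I)G .
\end{align*}
Both terms tend to zero in norm, by Lemma~\ref{lem:low} and the compactness of $G$. Isolated eigenvalues of finite multiplicity, together with their total multiplicities, are stable under norm convergence \cite[Ch.~IV, \S3]{Kato}.
\end{proof}

\section{Improved estimates}\label{sec:improved}

We turn to \eqref{eq:rate1} and \eqref{eq:rate2}. The accuracy at the interface enters through the assumption that
\begin{itemize}
\item[(A3)] there is an integer $s\ge2m+2$ such that, for all $U,V\in\cK^s$ and $v\in\cZ_h$,
\begin{align}
|(\sigma(U),v)_h|&\lesssim h^{m+1/2}|U|_s\|v\|_h, \label{eq:A3a}\\
|(\sigma(U),R_hV)_h|&\lesssim h^{2m}|U|_s|V|_s. \label{eq:A3b}
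\end{align}
\end{itemize}
Throughout this section, (A1)--(A3) are assumed and $q=2ms$.

\subsection{Estimates for the corrector}

From \eqref{eq:Gh} and \eqref{eq:A3a}, we only obtain
\begin{align}\label{eq:rho}
\|\rho(U)\|_h\lesssim h^{m+1/2}|U|_s .
\end{align}
The full order appears in a discrete negative norm.

\begin{lemma}\label{lem:neg}
For $U\in\cK^s$, one has $\|G_h^q\rho(U)\|_h\lesssim h^{2m}|U|_s$.
\end{lemma}
\begin{proof}
Let $|U|_s=1$, $\rho=\rho(U)$, and $0\le j\le q$. Take $z\in\cZ_h$ with $\|z\|_h=1$ and set $V=G^s\Lambda z$, so that $|V|_s\lesssim1$. Using \eqref{eq:low2} once and \eqref{eq:low1} $s-1$ times, and then \eqref{eq:ident} and \eqref{eq:rho} $j$ times, we find $z',z''\in\cZ_h$ with
\begin{alignat*}{2}
G_h^sz&=R_hV+z', \qquad & \|z'\|_h&\lesssim h^{1/2},\\
G_h^jR_hV&=R_hG^jV+z'', \qquad & \|z''\|_h&\lesssim h^{m+1/2}.
\end{alignat*}
The skew-adjointness of $G_h$ and \eqref{eq:Gh} yield
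\begin{align*}
|\langle G_h^{j+s}\rho,z\rangle|\le|(\sigma(U),R_hG^jV)_h|+|\langle\rho,z''\rangle|+|\langle G_h^j\rho,z'\rangle| .
\end{align*}
By \eqref{eq:A3b} and \eqref{eq:rho}, it follows that
\begin{align*}
\|G_h^{j+s}\rho\|_h\lesssim h^{2m}+h^{1/2}\|G_h^j\rho\|_h .
\end{align*}
Starting from \eqref{eq:rho}, we apply this inequality $2m$ times.
\end{proof}

We next exchange the powers of $G_h$ for powers of the weight $\theta=h+\dist(\cdot,\Gamma)$. The argument is a discrete Caccioppoli inequality.

\begin{lemma}\label{lem:weight}
For $U\in\cK^s$ and $0\le j\le q$, one has $\|\theta^{q-j}G_h^j\rho(U)\|_h\lesssim h^{2m}|U|_s$.
\end{lemma}
\begin{proof}
Let $|U|_s=1$, $w_j=G_h^j\rho(U)$, and $N_j=\|\theta^{q-j}w_j\|_h$. The residual $\sigma(U)$ is bounded pointwise, and it is $O(h^{2m})$ outside a layer by Lemma~\ref{lem:bh}(b). Since $q\ge2m$, we have $\|\theta^q\sigma(U)\|_h\lesssim h^{2m}$.

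For $|x-y|\le Ch$ and integers $p\ge1$, the weight satisfies
\begin{align*}
\theta(y)\lesssim\theta(x), \qquad |\theta(x)^p-\theta(y)^p|\lesssim h\,\theta(x)^{p-1}.
\end{align*}
Hence the local matrices $\Xi$ and $hJ_h$ are bounded in the weighted norms, and their commutators with $\theta^p$ have entries of size $h\theta^{p-1}$.

Let $j<q$ and $p=q-j$. From $w_j=J_h\Xi w_{j+1}$, we get $h\|\theta^{p-1}w_j\|_h\lesssim N_{j+1}$. Commuting the weight first with $\Xi$ and then with $J_h$ gives
\begin{align*}
N_j^2\lesssim(\Xi\theta^pw_j,\theta^pw_j)_h
&\lesssim|(\Xi w_j,\theta^{2p}J_h\Xi w_{j+1})_h|+N_jN_{j+1}\\
&\lesssim|(L_hw_j,\theta^{2p}\Xi w_{j+1})_h|+N_jN_{j+1}.
\end{align*}
For $j=0$, we have $L_hw_0=J_h\sigma(U)$. Moving $J_h$ back to the second factor shows that
\begin{align*}
N_0^2\lesssim h^{2m}(N_0+N_1)+N_0N_1 .
\end{align*}
For $j\ge1$, we have $L_hw_j=w_{j-1}$ and therefore $N_j^2\lesssim(N_{j-1}+N_j)N_{j+1}$. By induction, $N_j\lesssim N_{j+1}+h^{2m}$ for all $j<q$. Lemma~\ref{lem:neg} gives $N_q\lesssim h^{2m}$, and the claim follows.
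\end{proof}

\subsection{A corrected interpolant}

Following the quasi-projection technique of Douglas, Dupont, and Wheeler \cite{DDW}, we define
\begin{align*}
\Pi_hU=R_hU-\sum_{j=0}^qG_h^j\rho(L^jU).
\end{align*}

\begin{lemma}\label{lem:quasi}
For $U\in\cK^\infty$, one has $\|\Pi_hU\|_h\lesssim|U|_{s+q}$ and
\begin{align}
\|L_h\Pi_hU-\Pi_hLU\|_h&\lesssim h^{2m}|U|_{s+q+1}, \label{eq:quasi1}\\
\|\theta^q(\Pi_hU-I_hU)\|_h&\lesssim h^{2m}|U|_{s+q}. \label{eq:quasi2}
\end{align}
If $U$ vanishes near $\Gamma$ and $h$ is small, then \eqref{eq:quasi2} holds without the weight.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:rho}. By \eqref{eq:ident}, the difference in \eqref{eq:quasi1} telescopes to $G_h^q\rho(L^{q+1}U)$, and Lemma~\ref{lem:neg} applies. Estimate \eqref{eq:quasi2} follows from Lemma~\ref{lem:weight}, from \eqref{eq:point}, and from $\theta^q\lesssim h^{2m}$ in a layer. If $U$ vanishes near $\Gamma$, then $\sigma(L^jU)$ and $R_hU-I_hU$ vanish in the layer. They are then $O(h^{2m})$ everywhere, and so $\|\rho(L^jU)\|_h=O(h^{2m})$ by \eqref{eq:Gh}.
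\end{proof}

\subsection{Post-processing near the interface}

Fix $0<\delta<1$, set $\ell=h^{\delta/q}$, and choose an integer $p\ge2mq/\delta$. We define $\cP v\in X_h$ componentwise. If $\dist(x,\Gamma)\ge\ell$, let $\cP v(x)=v(x)$. For any other grid point $x$ on the side $\Omega_\pm$, fit a polynomial of degree $p$ to $v$ by least squares on the ball of radius $\ell$ around $\pi(x)\pm2\ell\nu(\pi(x))$, and let $\cP v(x)$ be its value at $x$.

\begin{lemma}\label{lem:post}
For $v\in X_h$ and $U\in\cK^\infty$,
\begin{align*}
\|\cP v\|_h\lesssim\min\{\|v\|_h,\ h^{-\delta}\|\theta^qv\|_h\}, \qquad \|\cP I_hU-I_hU\|_h\lesssim h^{2m}|U|_{p+3}.
\end{align*}
\end{lemma}
\begin{proof}
Since $h/\ell\to0$, the scaled Gram matrices of the fits converge to the Gram matrix of the monomials on the unit ball. The nontrivial rows of $\cP$ thus have entries of size $(h/\ell)^3$ and range $C\ell$. Their row and column sums are bounded, so $\cP$ is bounded. Only values at distance at least $\ell$ from $\Gamma$ are used, and $\ell^{-q}=h^{-\delta}$. The last estimate follows by Taylor expansion on each side, because $\ell^{p+1}\le h^{2m}$.
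\end{proof}

\subsection{Summary of the estimates}

For a solution of \eqref{eq:sys}, we write $U^n=(D(n\tau),B(n\tau+\tau/2))$.

\begin{theorem}\label{thm:abstract}
Let (A1)--(A3) hold. Then $|\omega_{j,h}-\omega_j|\le C_jh^{2m}$ for every $j$ and small $h$.

Assume in addition \eqref{eq:cfl}, and let $U$ solve \eqref{eq:sys} with $U(0)\in\cK^\infty$. Take $u_0=\Pi_hU(0)$ or, if $U(0)$ vanishes near $\Gamma$, simply $u_0=I_hU(0)$. Then, for all $n\ge0$,
\begin{align}
\|\dist(\cdot,\Gamma)^q(u^n-I_hU^n)\|_h&\le C(1+n\tau)(h^{2m}+\tau^2), \label{eq:final1}\\
\|\cP u^n-I_hU^n\|_h&\le C_\delta(1+n\tau)(h^{2m-\delta}+\tau^2), \label{eq:final2}
\end{align}
with constants that depend on $U(0)$ but not on $n$, $h$, or $\tau$.
\end{theorem}
\begin{proof}
Let $U$ range over the eigenspace of $L$ for the eigenvalue $\mathrm i\omega_j$. This space has finite dimension and lies in $\cZ\cap\cK^\infty$, so $\Pi_hU\in\cZ_h$. By \eqref{eq:quasi2}, $\|\theta^q\Pi_hU\|_h$ converges to $\|\dist(\cdot,\Gamma)^qU\|$, and hence $\|U\|\lesssim\|\Pi_hU\|_\Xi$ for small $h$. Then \eqref{eq:quasi1} gives
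\begin{align*}
\|(L_h-\mathrm i\omega_j)\Pi_hU\|_\Xi\le C_jh^{2m}\|\Pi_hU\|_\Xi .
\end{align*}
By the spectral theorem, the number of eigenvalues of $L_h$ within distance $C_jh^{2m}$ of $\mathrm i\omega_j$ is at least the multiplicity of $\omega_j$. Theorem~\ref{thm:spec} identifies their indices.

For the evolution problem, let $u_*(t)=\Pi_hU(t)=(D_*(t),B_*(t))$. By Lemma~\ref{lem:quasi}, we have $\|\partial_tu_*-L_hu_*\|_h\lesssim h^{2m}$, and the first three time derivatives of $u_*$ are bounded uniformly in $t$ and $h$. Taylor expansion shows that $u_*^n=(D_*(n\tau),B_*(n\tau+\tau/2))$ satisfies \eqref{eq:lf1}--\eqref{eq:lf2} up to defects of norm $C\tau(h^{2m}+\tau^2)$. Since $\tau\lambda_h\le2$, it also shows that $\|u^0-u_*^0\|_h\lesssim h^{2m}+\tau^2$. The powers of the map $u^n\mapsto u^{n+1}$ are uniformly bounded by Lemma~\ref{lem:energy}. Summing the defects, we obtain
\begin{align*}
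\|u^n-u_*^n\|_h\lesssim(1+n\tau)(h^{2m}+\tau^2).
\end{align*}
Now \eqref{eq:final1} follows from \eqref{eq:quasi2}, and \eqref{eq:final2} from \eqref{eq:quasi2} and Lemma~\ref{lem:post}.
\end{proof}

\begin{remark}\label{rem:necessary}
Since $\Xi$ is symmetric, \eqref{eq:A3b} implies
\begin{align*}
(S_haU,R_hV)_h-(R_hU,S_haV)_h=O(h^{2m}).
\end{align*}
This condition does not involve $\Xi$. It has to be secured by the choice of the interpolation operators, and so the construction begins with them.
\end{remark}

\section{Material matrices}\label{sec:matrices}

We first construct $R_h,S_h$ such that $(R_hU,S_hV)_h$ approximates $(U,V)$ to order $2m$ whenever $U$ is piecewise smooth and satisfies the constraints. The matrix $\Xi$ is then built from these operators. We use the scaled norms
\begin{align*}
\|w\|_{\dd}=\|w\|+h\|\dd w\|, \qquad \|w\|_{\dd^*}=\|w\|+h\|\dd^*w\| .
\end{align*}

\subsection{Quadrature error}

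For the operators \eqref{eq:samplers}, the quadrature error is described by $T=I-(\sS')^*\sS$, which acts on forms of every degree. By \eqref{eq:repro}, both $T$ and $T^*$ annihilate polynomials of degree less than $2m$. The usual tensor product formula for chain homotopies gives the following representation.

\begin{lemma}\label{lem:homotopy}
There is an operator $P$, lowering the form degree by one, such that $h^{-1}P$ is local and $T=\dd P+P\dd$. Consequently, $\dd T=T\dd$, $\dd^*T^*=T^*\dd^*$, and
\begin{align}\label{eq:P}
\|Pw\|_{\dd}\lesssim h\|w\|_{\dd}, \qquad \|P^*w\|_{\dd^*}\lesssim h\|w\|_{\dd^*}.
\end{align}
\end{lemma}
\begin{proof}
Consider one variable $x_i$, and let $\Sigma_c$ be multiplication by $h$ times the sum of the Dirac masses on $h(\ZZ+c)$. Set
\begin{align*}
\mathsf k^0=A_i^{2m+1}\Sigma_0A_i^{2m}, \qquad \mathsf k^1=A_i^{2m}\Sigma_{1/2}A_i^{2m+1}.
\end{align*}
From $\partial A_i=\partial_h$ and $\partial_h\Sigma_0=\Sigma_{1/2}\partial_h$, we get $\partial\mathsf k^0=\mathsf k^1\partial$. The operator $\mathsf k^0$ reproduces constants, and its kernel has size $O(1/h)$ and is supported in $|x-y|\le Ch$. Hence
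\begin{align*}
\mathsf pf(x)=\int\mathsf k^0(x,y)\int_y^xf(t)\,dt\,dy
\end{align*}
satisfies $\mathsf p\partial=I-\mathsf k^0$, and $h^{-1}\mathsf p$ is local. Moreover, $\partial\mathsf p\partial=(I-\mathsf k^1)\partial$. Every function is locally a derivative, so $\partial\mathsf p=I-\mathsf k^1$.

Let $K_i$ act in the variable $x_i$, by $\mathsf k^1$ on the components that contain $\dd x_i$ and by $\mathsf k^0$ on the others. Let $P_i$ be contraction with $e_i$, followed by $\mathsf p$ in the variable $x_i$. For $l\ne i$, the contraction anticommutes with $\dd x_l\wedge$ and $\mathsf p$ commutes with $\partial_l$. Therefore $\dd P_i+P_i\dd=I-K_i$, and $K_i$ commutes with $\dd$. Since $(\sS')^*\sS=K_1K_2K_3$, we can take
\begin{align*}
P=P_1+K_1P_2+K_1K_2P_3 .
\end{align*}
The identities extend from smooth forms by density. The bounds \eqref{eq:P} follow from $\dd P=T-P\dd$ and its adjoint.
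\end{proof}

In order to localize the error, we need a factor $T$ on both sides of $P$. We therefore replace $\sS$ by
\begin{align*}
\tS=\sS(I+T+T^2).
\end{align*}
This operator is local, satisfies $\dd_h\tS=\tS\dd$, and has the properties \eqref{eq:repro}. With $N=TPT$, we have
\begin{align*}
I-(\sS')^*\tS=T^3=\dd N+N\dd .
\end{align*}
The constraints remove one of the two terms on the right. For smooth $E$ and $H$, we obtain
\begin{alignat}{2}
(B,H)-(\tS B,\sS'H)_h&=(NB,\dd^*H)\qquad&&\text{if }\dd B=0, \label{eq:q1}\\
(E,D)-(\tS E,\sS'D)_h&=(N\dd E,D)\qquad&&\text{if }\dd^*D=0. \label{eq:q2}
\end{alignat}
Both errors are thus governed by the same operator $N$ from $(k+1)$-forms to $k$-forms.

\subsection{Local enrichment}

On piecewise smooth fields, $N$ can be replaced by a sum of operators of rank one located at the interface.

\begin{lemma}\label{lem:rank}
There are real $(k+1)$-forms $\psi_\alpha$ and $k$-forms $\psi'_\alpha$ with the following properties. Each index $\alpha$ is attached to a node $z_\alpha\in h\ZZ^3$ in a layer, with a bounded number of indices per node. The two forms are supported within distance $Ch$ of $z_\alpha$, and $\|\psi_\alpha\|_{\dd^*}+\|\psi'_\alpha\|_{\dd}\lesssim1$. The remainder
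\begin{align*}
N_1=N-h\sum_\alpha(\cdot,\psi_\alpha)\psi'_\alpha
\end{align*}
satisfies
\begin{align}\label{eq:N1}
\|\dd N_1B\|+\|\dd^*N_1^*D\|\lesssim h^{2m}|U|_{2m+2}\qquad\text{for all }U=(D,B)\in\cK^{2m+2}.
\end{align}
\end{lemma}
\begin{proof}
Let $|U|_{2m+2}=1$.

\noindent
(i) Choose $r$ so large that Lemma~\ref{lem:bh}(b) applies to $h^{-1}PT$, $T^2$, and $T^*$ outside $\Gamma_r$. Let $\chi$ be a cut-off function with $\chi=1$ on $\Gamma_r$, $\chi=0$ outside $\Gamma_{r+1}$, and $|\nabla\chi|\lesssim1/h$. We split
\begin{align*}
N=N_0+M, \qquad N_0=T(1-\chi)PT, \qquad M=T\chi PT .
\end{align*}
Since $\dd PTB=T^2B$ and $\dd^*T^*D=0$, we have
\begin{align*}
\|(1-\chi)PTB\|_{\dd}\lesssim h^{2m+1}, \qquad \|(1-\chi)T^*D\|_{\dd^*}\lesssim h^{2m}.
\end{align*}
Lemma~\ref{lem:homotopy} then gives $\|N_0B\|_{\dd}+\|N_0^*D\|_{\dd^*}\lesssim h^{2m+1}$. It also gives
\begin{align}\label{eq:M}
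\|Mw\|_{\dd}\lesssim h\|w\|_{\dd}, \qquad \|M^*w\|_{\dd^*}\lesssim h\|w\|_{\dd^*}.
\end{align}
By locality, the norms on the right of \eqref{eq:M} may be restricted to a layer $\Gamma_{r'}$.

\noindent
(ii) We approximate piecewise smooth forms on $\Gamma_{r'}$ by the partition of unity method \cite{MelenkBabuska}. For a node $z\in\Gamma_{r'+2}$, let $t_z^\pm w$ be the averaged Taylor polynomial of degree $2m-1$, see \cite[Ch.~4]{BrennerScott}, taken componentwise over the ball of radius $h$ around $\pi(z)\pm2h\nu(\pi(z))$. This ball lies in $\Omega_\pm$. Let $\lambda_z$ be the trilinear hat function and let $\pi^\sharp$ denote the pullback under $\pi$. Set
\begin{align*}
Qw=\sum_z\lambda_z\Big(t_z^-w+1_{\Omega_+}(I-\pi^\sharp)(t_z^+w-t_z^-w)\Big).
\end{align*}
For a smooth form $v$, the form $(I-\pi^\sharp)v$ has zero tangential trace on $\Gamma$. Multiplication by $1_{\Omega_+}$ therefore produces no singular term in its exterior derivative. Expanding the polynomials in scaled monomials, we obtain
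\begin{align*}
Q=\sum_i(\cdot,\eta_i)\zeta_i, \qquad \|\eta_i\|+h\|\nabla\eta_i\|+\|\zeta_i\|_{\dd}\lesssim1,
\end{align*}
with a bounded number of locally supported terms per node. The $\eta_i$ are smooth, and hence $\|Q^*w\|_{\dd}+\|Q^*w\|_{\dd^*}\lesssim\|w\|$.

Let $B^\pm$ be $W^{2m,\infty}$ extensions of $B|_{\Omega_\pm}$ and let $e_z^\pm=B^\pm-t_z^\pm B$. Since $\dd B=0$, the tangential traces of $B^\pm$ on $\Gamma$ agree, so $\pi^\sharp(B^+-B^-)=0$. On $\Gamma_{r'}$, where $\sum_z\lambda_z=1$, it follows that
\begin{align*}
B-QB=\sum_z\lambda_z\Big(e_z^-+1_{\Omega_+}(I-\pi^\sharp)(e_z^+-e_z^-)\Big).
\end{align*}
Within distance $Ch$ of $z$, we have $|e_z^\pm|+h|\nabla e_z^\pm|\lesssim h^{2m}$. Thus $\|B-QB\|_{\dd}\lesssim h^{2m}$ on $\Gamma_{r'}$.

The construction works for forms of any degree. Conjugation with the Hodge star gives an operator $Q'=\sum_i(\cdot,\eta'_i)\zeta'_i$ on $k$-forms with the same properties, in which $\dd$ and $B$ are replaced by $\dd^*$ and $D$.

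\noindent
(iii) We approximate $M$ from both sides by a Boolean sum, as in \cite{Gordon}:
\begin{align*}
M-(I-Q')^*M(I-Q)=\sum_i(\cdot,\eta_i)\,M\zeta_i+\sum_i\big(\cdot,(I-Q)^*M^*\zeta'_i\big)\,\eta'_i .
\end{align*}
As pairs $(\psi_\alpha,\psi'_\alpha)$, we take all $(\eta_i,h^{-1}M\zeta_i)$ and all $(h^{-1}(I-Q)^*M^*\zeta'_i,\eta'_i)$. They satisfy the stated bounds by (ii) and \eqref{eq:M}. The remainder is
\begin{align*}
N_1=N_0+(I-Q')^*M(I-Q).
\end{align*}
By (i) and (ii), we have $\|N_1B\|_{\dd}+\|N_1^*D\|_{\dd^*}\lesssim h^{2m+1}$, which implies \eqref{eq:N1}.
\end{proof}

\subsection{Storing the moments on the grid}

One could add the moments $(B,\psi_\alpha)$ and $(D,\psi'_\alpha)$ to the scheme as new unknowns. The next lemma finds room for them among the existing ones.

\begin{lemma}\label{lem:store}
For any fixed $r_0$, there are real $\sx_\alpha\in X_h^k$ and $\sy_\alpha\in X_h^{k+1}$ with
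\begin{align*}
\|\sx_\alpha\|_h+\|\sy_\alpha\|_h\lesssim1, \qquad (h\dd_h\sx_\alpha,\sy_\beta)_h=\delta_{\alpha\beta},
\end{align*}
which are orthogonal to polynomials of degree less than $2m$. The pairs $\sx_\alpha,\sy_\alpha$ are supported in mutually disjoint cubes that lie outside $\Gamma_{r_0}$ and within distance $Ch$ of $z_\alpha$.
\end{lemma}
\begin{proof}
Let $\sx$ have a single nonzero component $\sx_I$, equal to $h^{-3/2}$ times an undivided difference of order $2m$ of a Kronecker delta. For $i\notin I$, the difference of $\sx_I$ in the direction $x_i$ is not zero, so $\dd_h\sx\ne0$. Set $\sy=h\dd_h\sx/\|h\dd_h\sx\|_h^2$. The norms of $\sx$ and $\sy$ do not depend on $h$. Both are orthogonal to polynomials of degree less than $2m$ and are supported in a cube of side $bh$, with an integer $b=b(m)$. It remains to place translates of this pair.

Divide $\Omega$ into boxes of grid cells with sides between $ph$ and $2ph$. Since $\Gamma$ is a compact smooth surface, a fixed layer meets each box in a set of volume at most $Cp^2h^3$. Hence at most $Cp^2$ indices $\alpha$ have their node in a given box. On the other hand, the box contains at least $\lfloor p/b\rfloor^3-Cp^2$ disjoint cubes of side $bh$ that avoid $\Gamma_{r_0}$. For a sufficiently large integer $p$, independent of $h$, each index can be given its own cube in its own box.
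\end{proof}

We choose $r_0$ so large that $\tS B$ and $\sS'D$ agree with the point values up to $O(h^{2m})$ outside $\Gamma_{r_0}$, as in \eqref{eq:point}. Define the functionals
\begin{alignat*}{2}
\hat f_\alpha(B)&=(\tS B,\sy_\alpha)_h, \qquad & f_\alpha(B)&=(B,\psi_\alpha)-\hat f_\alpha(B),\\
\hat g_\alpha(D)&=(\sS'D,\sx_\alpha)_h, \qquad & g_\alpha(D)&=(D,\psi'_\alpha)-\hat g_\alpha(D),
\end{alignat*}
and the operators
\begin{align*}
S_h(E,H)&=\Big(\tS E+h\sum_\alpha f_\alpha(\dd E)\,\sx_\alpha,\ \ \sS'H+h\sum_\alpha g_\alpha(\dd^*H)\,\sy_\alpha\Big),\\
R_h(D,B)&=\Big(\sS'D+h\sum_\alpha g_\alpha(D)\,\dd_h^*\sy_\alpha,\ \ \tS B+h\sum_\alpha f_\alpha(B)\,\dd_h\sx_\alpha\Big).
\end{align*}
In words, the coefficients $\hat f_\alpha,\hat g_\alpha$, which are negligible for piecewise smooth fields, are overwritten by the moments.

\begin{lemma}\label{lem:quad}
The operators $R_h,S_h$ satisfy (A2). For all $U\in\cK^{2m+2}$ and $V\in L^2$,
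\begin{align}\label{eq:quad}
|(U,V)-(R_hU,S_hV)_h|\lesssim h^{2m}|U|_{2m+2}\|V\| .
\end{align}
Equivalently, $\|U-S_h^*R_hU\|\lesssim h^{2m}|U|_{2m+2}$.
\end{lemma}
\begin{proof}
Integration by parts gives
\begin{align*}
hf_\alpha(\dd E)=(E,h\dd^*\psi_\alpha)-(\tS E,h\dd_h^*\sy_\alpha)_h,
\end{align*}
and similarly for $hg_\alpha(\dd^*H)$. Hence $S_h$ extends to a local operator on $L^2$, and $R_h$ is local as well. The commuting property holds term by term, and the sums are supported in a layer. This proves (A2).

It suffices to prove \eqref{eq:quad} for real fields and smooth $V$. Let $U=(D,B)$ and first let $V=(0,H)$. Evaluate $f_\alpha,\hat f_\alpha$ at $B$ and $g_\alpha,\hat g_\alpha$ at $\dd^*H$. Using $\dd_h^*\sS'=\sS'\dd^*$ and the biorthogonality in Lemma~\ref{lem:store}, we compute
\begin{align*}
(R_hU,S_hV)_h&=(\tS B,\sS'H)_h+h\sum_\alpha\big(\hat f_\alpha g_\alpha+f_\alpha\hat g_\alpha+f_\alpha g_\alpha\big)\\
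&=(\tS B,\sS'H)_h+h\sum_\alpha\big((B,\psi_\alpha)(\dd^*H,\psi'_\alpha)-\hat f_\alpha\hat g_\alpha\big).
\end{align*}
Together with \eqref{eq:q1}, this yields
\begin{align*}
(U,V)-(R_hU,S_hV)_h=(\dd N_1B,H)+\sum_\alpha\hat f_\alpha(B)\,(\sS'H,h\dd_h\sx_\alpha)_h .
\end{align*}
For $V=(E,0)$, we evaluate the functionals at $\dd E$ and $D$. The same computation and \eqref{eq:q2} give
\begin{align*}
(U,V)-(R_hU,S_hV)_h=(E,\dd^*N_1^*D)+\sum_\alpha(\tS E,h\dd_h^*\sy_\alpha)_h\,\hat g_\alpha(D).
\end{align*}
The terms with $N_1$ are bounded by \eqref{eq:N1}. The choice of $r_0$ and the orthogonality to polynomials imply $|\hat f_\alpha(B)|+|\hat g_\alpha(D)|\lesssim h^{2m+3/2}|U|_{2m+2}$, and there are $O(h^{-2})$ indices. The other factors have a sum of squares bounded by $C\|V\|^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A consistent matrix}

As in mimetic difference methods \cite{BLS}, we add a stabilization to a consistent term:
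\begin{align*}
\Xi^1=S_haS_h^*+Z^*Z, \qquad Z=I-R_hS_h^* .
\end{align*}

\begin{lemma}\label{lem:Xi1}
The matrix $\Xi^1$ is local, symmetric, uniformly positive definite, and block diagonal with respect to $D$ and $B$. For $U\in\cK^{2m+2}$,
\begin{align*}
\|\Xi^1R_hU-S_haU\|_h\lesssim h^{2m}|U|_{2m+2}.
\end{align*}
\end{lemma}
\begin{proof}
Definiteness follows from $\|v\|_h\le\|Zv\|_h+C\|S_h^*v\|$, and the other structural properties follow from the definition. The residual equals $(Z^*R_h-S_ha)(U-S_h^*R_hU)$, so Lemma~\ref{lem:quad} applies.
\end{proof}

\subsection{Transition to the standard scheme}

Away from $\Gamma$, the matrix $\Xi^1$ still differs from the standard one. For a large parameter $r$, let $g=\frac\pi2\min\{1,\max\{0,\dist(\cdot,\Gamma)/(rh)-1\}\}$ and set $\varphi_0=\cos g$ and $\varphi_1=\sin g$. Then $\varphi_0^2+\varphi_1^2=1$, $\varphi_1=0$ on $\Gamma_r$, and $\varphi_0=0$ outside $\Gamma_{2r}$. If $Y$ is a local matrix that does not depend on $r$, then bounding row and column sums gives
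\begin{align}\label{eq:ims}
\|Y\varphi_i-\varphi_iY\|\le C/r, \qquad \|Y-\varphi_0Y\varphi_0-\varphi_1Y\varphi_1\|\le C/r,
\end{align}
with $C$ independent of $r$. This is a simple form of the IMS localization formula \cite{CFKS}.

\begin{lemma}\label{lem:Xi2}
There is a matrix $\Xi^2$ that satisfies (A1) and (A3) with $s=2m+2$.
\end{lemma}
\begin{proof}
Outside a layer, the rows of $\Xi^1$ in $\Omega_j$ are those of the matrix $\Xi_j^1$ that is obtained by omitting the sums over $\alpha$ and taking $a$ constant. This matrix is symmetric and translation invariant, and by scaling its entries do not depend on $h$. By \eqref{eq:repro}, it maps $I_hU$ to $I_h(aU)$ for polynomials of degree less than $2m$, as does $\Xi_j^0$.

Identify each of the staggered lattices with $h\ZZ^3$. Every block of $\Xi_j^0-\Xi_j^1$ is then a Laurent polynomial in the three shifts $\mathsf t_1,\mathsf t_2,\mathsf t_3$ that vanishes to order $2m$ at $(1,1,1)$. By Taylor's formula, it is a combination of products of $2m$ factors $\Delta_i=\mathsf t_i-I$, with Laurent polynomials as coefficients. Since $\Delta_i=-\mathsf t_i\Delta_i^*$, we can put $m$ factors on either side and write
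\begin{align*}
\Xi_j^0-\Xi_j^1=\Delta^*Y_j\Delta, \qquad \Delta=(\Delta^\gamma)_{|\gamma|=m},
\end{align*}
with a local, translation invariant matrix $Y_j$. We do this separately for $D$ and $B$, and we may replace $Y_j$ by its symmetric part.

For large $r$, the parts of $\varphi_1v$ in different components $\Omega_j$ do not interact. On such vectors, we write $Y$ and $\Xi^0$ for the matrices that act as $Y_j$ and $\Xi_j^0$ in $\Omega_j$. Define
\begin{align*}
\Xi^2=\Xi^1+\Delta^*\varphi_1Y\varphi_1\Delta .
\end{align*}
This matrix is local and symmetric, and it has the standard rows outside a layer. By \eqref{eq:ims},
\begin{align*}
\Xi^2=\Xi^1+\varphi_1(\Xi^0-\Xi^1)\varphi_1+O(1/r)=\varphi_0\Xi^1\varphi_0+\varphi_1\Xi^0\varphi_1+O(1/r).
\end{align*}
It is therefore uniformly positive definite once $r$ is fixed large enough, and (A1) holds.

Let $|U|_{2m+2}=|V|_{2m+2}=1$. In view of Lemma~\ref{lem:Xi1}, only the added term has to be estimated in (A3). For large $r$, \eqref{eq:point} gives $|\varphi_1\Delta R_hU|\lesssim h^m$ at all grid points, and likewise for $V$. This proves \eqref{eq:A3b}. The vector $\Delta^*\varphi_1Y\varphi_1\Delta R_hU$ is $O(h^m)$ in a layer, whose volume is $O(h)$. Outside this layer, it equals $(\Xi_j^0-\Xi_j^1)R_hU$, which is $O(h^{2m})$ by Lemma~\ref{lem:bh}(b). Its norm is thus $O(h^{m+1/2})$, which proves \eqref{eq:A3a}.
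\end{proof}

\subsection{The time step}

Set
\begin{align*}
\bar c=\max_j\big(|\varepsilon_j^{-1}|\,|\mu_j^{-1}|\big)^{1/2}, \qquad \tau_0=\frac h{\sqrt3\,\bar c\sum_{j<m}c_j}, \qquad \lambda_0=\frac2{\tau_0},
\end{align*}
where $|\cdot|$ is the spectral norm. For isotropic media, $\bar c$ is the largest wave speed and $\tau_0$ is the usual Courant limit; for instance, $\tau_0=\frac67h/(\sqrt3\,\bar c)$ if $m=2$. The matrix $\Xi^2$ may require a time step that is smaller by a fixed factor. We remove this restriction by a local polynomial filter, in the spirit of leapfrog based local time stepping \cite{DiazGrote,GMS}.

\begin{lemma}\label{lem:filter}
For every $\eta>0$, there is a matrix $\Xi$ that satisfies (A1) and (A3) with $s=3m+2$, and for which $\lambda_h\le(1+\eta)^2\lambda_0$.
\end{lemma}
\begin{proof}
In this proof, $\langle\cdot,\cdot\rangle$, $\|\cdot\|_\Xi$, and $\sigma$ refer to $\Xi^2$. The matrix $\hL=J_h\Xi^2/\lambda_0$ is local and skew-adjoint for $\langle\cdot,\cdot\rangle$. We use cut-off functions $\varphi_0,\varphi_1$ with a new parameter $r$ and set
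\begin{align*}
W=(-\hL)^{m+1}(\Xi^2)^{-1}\varphi_0\Xi^2\varphi_0\hL^{m+1}, \qquad\text{so that}\qquad \langle Wv,v\rangle=\|\varphi_0\hL^{m+1}v\|_\Xi^2 .
\end{align*}
The inverse cancels, because $\hL(\Xi^2)^{-1}=J_h/\lambda_0$. Hence $W$ is local and its rows vanish outside a layer. It is self-adjoint for $\langle\cdot,\cdot\rangle$, with spectrum in an interval $[0,C_0]$ that is independent of $h$ and $r$.

\noindent
(i) For large $r$, the matrix $\Xi^2$ acts on $\varphi_1v$ as the standard matrix, and the different components $\Omega_j$ do not interact. For the part $v_j=(v_D,v_B)$ of $\varphi_1v$ in $\Omega_j$, the spectral bounds for $\Xi_j^0$ and \eqref{eq:sing} give
\begin{align*}
\lambda_0|\langle\hL v_j,v_j\rangle|\le2\|\dd_h\|\,\|\Xi_j^0(v_D,0)\|_h\|\Xi_j^0(0,v_B)\|_h\le\bar c\,\|\dd_h\|\,\|v_j\|_\Xi^2\le\lambda_0\|v_j\|_\Xi^2 .
\end{align*}
For $\varphi_0v$, we use the spectral theorem and $|t|\le1+t^{2m+2}$ to get
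\begin{align*}
|\langle\hL\varphi_0v,\varphi_0v\rangle|\le\|\varphi_0v\|_\Xi^2+\|\hL^{m+1}\varphi_0v\|_\Xi^2 .
\end{align*}
We add these estimates and apply \eqref{eq:ims} to $\Xi^2\hL$, $\Xi^2$, and $\hL^{m+1}$. For $r$ fixed large enough, this yields
\begin{align}\label{eq:numrange}
|\langle\hL v,v\rangle|\le(1+\eta)\langle(I+W)v,v\rangle\qquad\text{for all complex }v\in X_h .
\end{align}

\noindent
(ii) By the Weierstrass theorem, there is a real polynomial $p$ with $p(0)=1$ and $\frac12\le(1+t)p(t)\le1+\eta$ on $[0,C_0]$. Define
\begin{align*}
\Xi=\Xi^2p(W).
\end{align*}
This matrix is local, symmetric, and uniformly positive definite. Since $p(0)=1$, its rows agree with those of $\Xi^2$ outside a layer. It is block diagonal, because $\hL$ exchanges the two blocks and occurs an even number of times in $W$. Thus (A1) holds. The matrix $J_h\Xi/\lambda_0=\hL p(W)$ is similar to the skew-adjoint operator $p(W)^{1/2}\hL p(W)^{1/2}$. By \eqref{eq:numrange}, the latter has norm at most $(1+\eta)^2$.

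\noindent
(iii) It remains to verify (A3). Estimate \eqref{eq:A3a} for $\Xi^2$ implies $\|hJ_h\sigma(U)\|_h\lesssim h^{m+1/2}|U|_{2m+2}$. Iterating the identity $\lambda_0\hL R_hU=R_hLU+J_h\sigma(U)$, we find
\begin{align*}
\hL^{m+1}R_hU=\lambda_0^{-m-1}R_hL^{m+1}U+\sum_{j=0}^m\lambda_0^{-j-1}\hL^{m-j}J_h\sigma(L^jU).
\end{align*}
Since $\lambda_0^{-1}\lesssim h$, it follows that $\langle WR_hU,R_hU\rangle^{1/2}\lesssim h^{m+1/2}|U|_{3m+2}$. Finally, $|p(t)-1|\lesssim t$ on $[0,C_0]$, and therefore
\begin{align*}
|((\Xi-\Xi^2)u,v)_h|\lesssim\langle Wu,u\rangle^{1/2}\langle Wv,v\rangle^{1/2}.
\end{align*}
Taking $u=R_hU$, and $v$ arbitrary or $v=R_hV$, shows that \eqref{eq:A3a} and \eqref{eq:A3b} carry over to $\Xi$.
\end{proof}

\subsection{The main result}

We can now collect the properties of the scheme.

\begin{theorem}\label{thm:main}
Consider Maxwell's equations or the acoustic system in the setting of Section~\ref{sec:prelim}, and let $m\ge1$ and $0<\vartheta<1$. Then there is a constant $r$ such that, for all sufficiently small $h$, there exist material matrices $\Xi_\varepsilon,\Xi_\mu$ with the following properties.
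\begin{itemize}
\item[(i)] They are symmetric, uniformly bounded, and uniformly positive definite. They couple only grid points at distance at most $rh$, and their rows at distance more than $rh$ from $\Gamma$ are those of the standard scheme of order $2m$.
\item[(ii)] For $\tau\le\vartheta\tau_0$, the scheme \eqref{eq:lf1}--\eqref{eq:lf2} conserves the discrete constraints and an energy that is uniformly equivalent to $\|u^n\|_h^2$.
\item[(iii)] The eigenfrequencies, counted with multiplicity, satisfy \eqref{eq:rate1}.
\item[(iv)] For $\tau\le\vartheta\tau_0$ and initial values as in Theorem~\ref{thm:abstract}, the estimates \eqref{eq:final1} and \eqref{eq:final2} hold with $q=2m(3m+2)$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $\eta>0$ such that $\vartheta'=(1+\eta)^2\vartheta<1$. Lemmas~\ref{lem:quad} and~\ref{lem:filter} provide (A1)--(A3), and \eqref{eq:cfl} holds for $\tau\le\vartheta\tau_0$. Property (i) is (A1), property (ii) is Lemma~\ref{lem:energy}, and the others follow from Theorem~\ref{thm:abstract}.
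\end{proof}

\section{Discussion}\label{sec:discussion}

A smooth unfitted interface imposes no barrier on the spatial order of explicit, energy conserving staggered schemes. The unknowns and the difference operators can be kept, and only $O(h^{-2})$ of the $O(h^{-3})$ rows of the material matrices have to be changed. The additional work per time step is therefore asymptotically negligible. The term $\tau^2$ in the estimates is due to the leapfrog method alone, since the corrected interpolant satisfies the semi-discrete equation up to $O(h^{2m})$.

The proof is constructive, but we have not tried to make the layer thin, and we report no computations. The number $r$ depends on $m$, on the interface, on the materials, and on $\vartheta$, and the value produced by our argument will be large. The same is true of the exponent $q$. Up to the interface, we have proved order $2m-\delta$ after post-processing, and not order $2m$ itself.

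\bigskip

Several questions remain. For applications, the most pressing one is the smallest layer for which (A1)--(A3) can be satisfied when $m=2$. Our analysis assumes periodic boundary conditions, piecewise constant coefficients, and a smooth interface. The operators $R_h$ and $S_h$ depend on $\Gamma$ but not on the materials, which may make them useful for smoothly varying and for dispersive media. Elastic waves would require a counterpart of Lemma~\ref{lem:homotopy} for the symmetric gradient.

\end{document}
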